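# How many actuators does energy shaping need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auckly, Kapitanski and White solved the matching equations of energy shaping for systems with one unactuated degree of freedom. We treat any number $r$ of unactuated degrees of freedom, with $m$ actuators, allowing gyroscopic forces. A generic analytic system can be shaped if $6rm\ge (r-1)(r^2+r+6)$, and this bound is sharp in the class of systems with gyroscopic forces. For $r=2$, every analytic system with controllable linearization can be shaped, even with a single actuator. For $r\ge2$, the gyroscopic term in the closed loop cannot in general be omitted.

## 1. Introduction

Let $M$ be a manifold of dimension $n=r+m$, where $r,m\ge1$. Let $g$ be a Riemannian metric, $V$ a potential, and $D\subset TM$ a distribution of rank $r$, consisting of the unactuated directions. In [AKW], $D=\operatorname{Im}P$. A $(0,3)$-tensor $C$ is *gyroscopic* if it is symmetric in its first two arguments and $C(v,v,v)=0$. We consider
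$$g(\nabla_{\dot q}\dot q,\cdot)+dV=C(\dot q,\dot q,\cdot)+f,\qquad f|_D=0, \tag{1}$$
where $f$ is the control force. The case $C=0$ is the system of [AKW] without friction.

Fix $q_0$ with $dV(q_0)|_D=0$. The system is *shapable* if, near $q_0$, a feedback $f(q,\dot q)$ turns it into
$$\hat g(\hat\nabla_{\dot q}\dot q,\cdot)+dU=\hat C(\dot q,\dot q,\cdot), \tag{2}$$
where $\hat g$ is positive definite, $U$ has a nondegenerate minimum at $q_0$, $\hat C$ is gyroscopic, and all three are smooth. It is *strictly shapable* if one can take $\hat C=0$.

### Previous results

- Auckly, Kapitanski and White [AKW, Propositions 1–4] reduced strict matching to linear equations and constructed local solutions for $r=1$. Auckly and Kapitanski [AK] studied the compatibility conditions for general $r$. They gave an example with $r=2$ that has only trivial solutions.
- For $r=1$, Chang [C1, C2] gave necessary and sufficient conditions for shapability. Gharesifard [G] treated $r=1$ with a possibly indefinite $\hat g$.
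- Linear systems are understood for all $r$ [Z, C1].
- For $r=2$ and $n\ge4$, Ng, Chang and Labahn [NCL] obtained sufficient conditions for shapability.
- For general $r$, integrability conditions for the matching equations are given in [GLM, GSZ2].

I know of no earlier general existence theorem for nonlinear systems with $r\ge3$ or with $(r,m)=(2,1)$.

### New results

Up to linear feedback, the linearization of (1) at $q_0$ is
$$\ddot x=Ax+Bz,\qquad \ddot z=\text{control},\qquad x\in\mathbb R^r,\ z\in\mathbb R^m$$
(see §2). It is controllable exactly when the pair $(A,B)$ is. By pole placement, controllability implies:

**(L)** For some real matrix $k_0$, the matrix $A+Bk_0$ is diagonalizable with negative real eigenvalues.

**Theorem 1.** *Suppose that the system is real analytic, $6m\ge r(r+1)$, and $\operatorname{rank}B\ge r-1$. Then it is shapable if and only if* (L) *holds.*

**Corollary.** *For an analytic system with $r=2$ and any $m\ge1$, the following are equivalent.*

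1. *The linearization is controllable.*
2. *The system is shapable, and added damping makes $(q_0,0)$ locally exponentially stable.*
3. *Some $C^1$ feedback makes $(q_0,0)$ locally exponentially stable.*

This applies, for example, to the double inverted pendulum on a cart (§4). For $r\ge2$ put
$$m_*(r)=\left\lceil\frac{(r-1)(r^2+r+6)}{6r}\right\rceil .$$
For $r=2,3,\dots,10$ the values are $1,2,4,5,7,9,12,15,18$.

**Theorem 2.** *Let $r\ge2$ and $m\ge m_*(r)$. Fix any analytic $D$ and $C$, for instance $C=0$. Among the $3$-jets at $q_0$ of pairs $(g,V)$ with $dV(q_0)|_D=0$, there is an open set of full measure such that every analytic system with its jet in that set is shapable and has controllable linearization.*

For $Z\in T_{q_0}M$ and a section $X$ of $D$, the number $H(Z,X)=Z(XV)$ depends only on $Z$ and $X(q_0)$. Call $q_0$ *inverted* if $H(X,X)<0$ for all nonzero $X\in D_{q_0}$. This is an open condition, and it is compatible with controllability.

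**Theorem 3.** *Fix smooth $g,V,D$ with $q_0$ inverted and $r\ge2$, and fix a chart. There is an integer $N=N(r,m)$ with the following properties.*

(a) *If $m<m_*(r)$, then the $(N+1)$-jets at $q_0$ of those $C$ for which the system is shapable lie in a closed set of measure zero.*

(b) *Let $C=0$. Suppose that $6m<(r-1)\lfloor r/2\rfloor$, or that $m=1$ and $r\ge3$. Then, for almost every small symmetric polynomial tensor $\gamma$ of degree at most $N+1$, the system with metric $g+\gamma$ is not shapable.*

(c) *Let $C=0$ and let $m$ be arbitrary. Then, for almost every such $\gamma$, the system with metric $g+\gamma$ is not strictly shapable.*

Thus $m_*(r)$ is the exact threshold for generic shapability in the class (1). Part (c) shows that Theorems 1 and 2 would be false for $r\ge2$ without the term $\hat C$.

In the subclass $C=0$, these results decide generic shapability when $r\le3$ or $m=1$. For large $r$ they place the threshold between $(1+o(1))r^2/12$ and $(1+o(1))r^2/6$; I do not determine it exactly. All results are local.

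## 2. The matching equation

Choose a frame $X_1,\dots,X_r$ of $D$ and put $\theta_a=g(X_a,\cdot)$. Choose functions $z^1,\dots,z^m$, vanishing at $q_0$, such that $(\theta,dz)$ is a coframe. Write tangent vectors in the dual frame:
$$v=\sum_a w_a\xi_a+\sum_\alpha u^\alpha\eta_\alpha,\qquad w=\theta(v),\quad u=dz(v).$$
The $\eta_\alpha$ span $D^\perp=\ker\theta$. Evaluating (1) on $X_a$ gives
$$\dot w=S(\dot q,\dot q)+F,\qquad S_a(v,v)=\tfrac12(L_{X_a}g)(v,v)+C(v,v,X_a),\qquad F_a=-X_aV, \tag{3}$$
while $\dot u$ can be assigned freely by the control.

Complete $z$ to coordinates $q=(x,z)$ centred at $q_0$, with $dx=\theta$ at $q_0$. Then $F=Ax+Bz+O(|q|^2)$, which gives the linearization stated above.

Let $\mathcal P_d$ be the space of forms of degree $d$ in $w$, and put
$$\mathcal E=\mathcal P_0\oplus\mathcal P_2,\qquad \mathcal O=\mathcal P_1\oplus\mathcal P_3 .$$
Our unknown is $\varphi=(\Psi,k)$. Here $k(q)$ is an $m\times r$ matrix, and
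$$\Psi(q,w)=\tfrac12h(q)(w,w)+U(q)$$
is an $\mathcal E$-valued function of $q$, with $h$ symmetric. Define
$$e(w)=\sum_a w_a\xi_a+\sum_\alpha(kw)^\alpha\eta_\alpha,\qquad X(w)=\sum_a(hw)_aX_a,\qquad E=\operatorname{im}e,$$
and the vector field
$$\mathcal X=e(w)\cdot\partial_q+\big(S(e(w),e(w))+F\big)\cdot\partial_w .$$
It maps $\mathcal E$-valued functions to $\mathcal O$-valued functions. Put $\mathcal F(\varphi)=\mathcal X\Psi$. Its cubic and linear parts in $w$ are
$$K=\tfrac12\,(e(w)h)(w,w)+h\big(w,S(e(w),e(w))\big),\qquad P=e(w)U+h(w,F).$$
Call $\varphi$ *positive* if $h(0)>0$, $dU(0)=0$ and $\operatorname{Hess}U(0)>0$.

The next lemma is a form of the known elimination of the gyroscopic force [C1, C2, GSZ1].

**Lemma 1.** *The system is shapable if and only if $\mathcal F(\varphi)=0$ has a smooth positive solution near $0$.*

*Proof.* Put $\nu=dz-k\theta$, so that $E=\ker\nu$.

Given (2), let $E$ be the $\hat g$-orthogonal complement of $\ker\theta$. This defines $k$, and $\hat g=h(\theta,\theta)+h'(\nu,\nu)$ with $h,h'>0$. The conserved energy of (2) is $\Psi+\frac12h'(\nu\dot q,\nu\dot q)$. At an instant when $\dot q\in E$, its derivative is $\mathcal X\Psi$. Hence $\mathcal X\Psi=0$.

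Conversely, given a positive solution, put $\hat g=h(\theta,\theta)+\sum(\nu^\alpha)^2$. When $f=0$, the left side of (2) has the form $T(\dot q,\dot q,\cdot)+\beta$ for a tensor $T$ and a one-form $\beta$. The control adds to it an arbitrary covector annihilating $E$.

For $v\in E$, the derivative $T(v,v,v)+\beta(v)$ of the energy equals $\mathcal X\Psi=0$. So $\beta$ annihilates $E$, and $T(v,v,v)=\sum\nu^\alpha(v)\tau_\alpha(v,v)$ for smooth quadratic forms $\tau_\alpha$. Use the control to add $-\beta-\sum\tau_\alpha(\dot q,\dot q)\nu^\alpha$. What remains is gyroscopic. ∎

For a positive solution, differentiating $P=0$ at $0$ gives
$$\operatorname{Hess}U(e(w),Z)=-h(w,dF(Z))=H(Z,X(w)). \tag{4}$$
Taking $Z=e(w')$ shows that $-h(A+Bk)$ is symmetric and positive definite at $0$. Therefore **(L) is necessary for shapability.**

## 3. A local existence theorem

In §§3–4 all data are analytic. Put
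$$\sigma_\alpha=\eta_\alpha\Psi+2h\big(w,S(\eta_\alpha,e(w))\big).$$
These are $\mathcal E$-valued functions, and the linearization of $\mathcal F$ is
$$\mathcal F'(\varphi)(\delta\Psi,\delta k)=\mathcal X\,\delta\Psi+\sum_\alpha\sigma_\alpha(\delta k\,w)^\alpha .$$
Its principal symbol degenerates at the equilibrium, because $\eta_\alpha U(0)=0$. We remove the degeneracy by a substitution analogous to Goh's transformation in singular optimal control [Go].

Let $\psi$, $\kappa^\alpha$, $Y^\alpha$ be functions of $q$ with values in $\mathcal E$, $\mathcal P_1$, $\mathbb R$ respectively, and set
$$\delta\Psi=\psi-\sum\sigma_\alpha Y^\alpha,\qquad(\delta k\,w)^\alpha=\kappa^\alpha+e(w)Y^\alpha . \tag{5}$$
Since $\mathcal X$ is a derivation and $\mathcal XY^\alpha=e(w)Y^\alpha$, the derivatives of $Y$ cancel:
$$\mathcal F'(\varphi)(\delta\Psi,\delta k)=\mathcal X\psi+\sum\sigma_\alpha\kappa^\alpha-\sum(\mathcal X\sigma_\alpha)Y^\alpha . \tag{6}$$

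Call $\varphi$ *regular* if, for some nonzero $\ell\in\mathcal P_1$,
$$\mathcal O=\ell\,\mathcal E+\sum_\alpha\sigma_\alpha\mathcal P_1+\sum_\alpha\mathbb R\,\mathcal X\sigma_\alpha\qquad\text{at }q=0. \tag{7}$$

**Proposition 2.** *If $\varphi$ is analytic, positive and regular, and $\mathcal F(\varphi)=O(|q|^3)$, then $\mathcal F=0$ has a positive analytic solution near $0$.*

The substitution (5) loses derivatives, so we use Newton's method on shrinking domains, as in [M]. The linear estimate is Nagumo's argument for the Cauchy–Kovalevskaya theorem (see [W]).

For $(t,y)\in\mathbb C\times\mathbb C^{n-1}$ let $\Omega_\rho=\{|y|_\infty+L|t|<\rho\}$, and let $\|\cdot\|_\rho$ be the supremum norm on $\Omega_\rho$.

**Lemma 3.** *Let $G\ge1$, $L=8nG$ and $\rho\le1$. Let $a_0,\dots,a_{n-1}$ be holomorphic matrices on $\Omega_\rho$ with operator norms at most $G$, and let $f$ be bounded and holomorphic. Then*
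$$\partial_t\psi=\sum_{j\ge1}a_j\partial_{y_j}\psi+a_0\psi+f,\qquad\psi|_{t=0}=0,$$
*has a holomorphic solution on $\Omega_\rho$ with $\|\psi\|_{\rho-\delta}\le2\delta^{-1}\|f\|_\rho$. If $f=O(|q|^d)$, then $\psi=O(|q|^{d+1})$. Real data give a real solution.*

*Proof.* Put $\Delta=\rho-|y|_\infty-L|t|$ and $[\psi]=\sup\Delta|\psi|$. Cauchy's estimate on a disc of radius $\Delta/2$ gives $|\partial_{y_j}\psi|\le4[\psi]\Delta^{-2}$. Also $|\psi|\le[\psi]\Delta^{-2}$. The integral of $\Delta^{-2}$ along the segment from $(0,y)$ to $(t,y)$ is at most $1/(L\Delta(t,y))$.

Hence $\psi\mapsto\int_0^t(\sum a_j\partial_{y_j}\psi+a_0\psi)$ has norm at most $4nG/L=1/2$ with respect to $[\cdot]$. The Neumann series gives a solution with $[\psi]\le2\|f\|_\rho$. Each term of the series has the stated vanishing order and reality. ∎

*Proof of Proposition 2.* **A right inverse.** Take linear coordinates $(t,y)$ with $t=\ell(x)$. Then $\mathcal Xt=\ell$ at $0$. The linear map
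$$(\chi,\kappa,Y)\mapsto(\mathcal Xt)\chi+\sum\sigma_\alpha\kappa^\alpha-\sum(\mathcal X\sigma_\alpha)Y^\alpha$$
from $\mathcal E\oplus\mathcal P_1^m\oplus\mathbb R^m$ to $\mathcal O$ depends analytically on $q$ and on the $2$-jet of $\varphi$ at $q$. By (7) it is onto at $0$. So it has a right inverse $(\Lambda_1,\Lambda_2,\Lambda_3)$ depending analytically on these arguments near their values at $0$.

Write $\mathcal X\psi=(\mathcal Xt)\partial_t\psi+\mathcal X'\psi$, where $\mathcal X'$ contains no $t$-derivative. Given an $\mathcal O$-valued $f$, use Lemma 3 to solve
$$\partial_t\psi=\Lambda_1(f-\mathcal X'\psi),\qquad\psi|_{t=0}=0 .$$
Put $\kappa=\Lambda_2(f-\mathcal X'\psi)$ and $Y=\Lambda_3(f-\mathcal X'\psi)$. By (6), the variation $\delta\varphi$ defined by (5) satisfies $\mathcal F'(\varphi)\delta\varphi=f$.

A *Newton step* replaces $\varphi$ by $\varphi+\delta\varphi$, with $f=-\mathcal F(\varphi)$. Since $\mathcal F$ is polynomial in $(\Psi,\partial_q\Psi,k)$, we have pointwise, for bounded arguments,
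$$|\mathcal F(\varphi+\delta\varphi)|\le c\,\big(|\delta\Psi|+|\partial_q\delta\Psi|+|\delta k|\big)^2. \tag{8}$$

**Improving the vanishing order.** Suppose $\mathcal F(\varphi)=O(|q|^d)$ with $d\ge3$. Then $\kappa,Y,\delta\Psi$ are $O(|q|^d)$, and $\delta k=O(|q|^{d-1})$. By (8), the new error is $O(|q|^{2d-2})$.

The $2$-jet of $\Psi$ and the $1$-jet of $k$ at $0$ are unchanged. Positivity and regularity depend only on these jets, so they persist. After four steps we obtain a positive regular $\varphi_0$ with $\mathcal F(\varphi_0)=O(|q|^{11})$.

**Convergence.** Choose $\varepsilon>0$ and a complex neighbourhood of $0$ on which all the coefficients above are defined and uniformly bounded whenever the $2$-jet of $\varphi$ is within $\varepsilon$ of that of $\varphi_0$. This fixes $G$ and $L$.

For such $\varphi$ on $\Omega_\rho$, the correction involves at most two derivatives of $\psi$. Lemma 3, Cauchy's estimates and (8) give
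$$\|\delta\varphi\|_{C^2(\Omega_{\rho-\delta})}\le c\,\delta^{-5}\|\mathcal F(\varphi)\|_\rho,\qquad
\|\mathcal F(\varphi+\delta\varphi)\|_{\rho-\delta}\le c\,\delta^{-10}\|\mathcal F(\varphi)\|_\rho^2 .$$
The second bound holds as long as the correction has $C^2$ norm at most $1$. The constant $c$ is independent of $\varphi$, of $\delta$ and of small $\rho$.

Put $\delta_j=2^{-j-2}\rho_0$ and $\rho_{j+1}=\rho_j-\delta_j$. Let $\varphi_j$ be the Newton iterates on $\Omega_{\rho_j}$, and set
$$\epsilon_j=2^{10}c\,\delta_j^{-10}\|\mathcal F(\varphi_j)\|_{\rho_j}.$$
Then $\epsilon_{j+1}\le\epsilon_j^2$, and the $j$th correction has $C^2$ norm at most $\epsilon_j$. Since $\epsilon_0=O(\rho_0)$, we may choose $\rho_0$ so that $2\epsilon_0<\min(1,\varepsilon)$. By induction, all iterates stay within $\varepsilon$ of $\varphi_0$.

The iterates converge on $\Omega_{\rho_0/2}$ to a holomorphic solution that is real on real points. The $2$-jet of $\Psi$ at $0$ never changes, so this solution is positive. ∎

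## 4. Proofs of the existence results

### An approximate solution

Assume (L) and $\operatorname{rank}B\ge r-1$. Replacing $z$ by $z-k_0x$, we may assume that $A$ itself is diagonalizable with negative eigenvalues.

**Lemma 4.** *For any $Q_1,\dots,Q_m\in\mathcal P_2$ there is a positive polynomial $\varphi$ of degree at most $3$ with $k(0)=0$ and $\mathcal F(\varphi)=O(|q|^3)$, such that at $0$*
$$\sigma_\alpha=Q_\alpha,\qquad\mathcal X\sigma_\alpha=b_\alpha+R_\alpha,\qquad b_\alpha\in\mathcal P_1,\quad R_\alpha\in\mathcal P_3 .$$
*The $b_\alpha$ do not depend on the $Q_\alpha$, and they span a space of dimension $\operatorname{rank}B$.*

*Proof.* Write $h=h_0+\dots+h_3$, $U=U_2+U_3$ and $k=k_1$, where subscripts denote degrees in $q$. At $0$, the vector $e(w)$ equals $\partial:=\sum w_a\,\partial/\partial x^a$.

*Step 1: the degree-one part of $P$.* Choose $h_0>0$ making an eigenbasis of $A$ orthonormal. Then $-h_0A$ is symmetric and positive definite. For large $c$, the form
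$$U_2=-\tfrac12x^Th_0Ax-x^Th_0Bz+c|z|^2$$
is positive definite, and it makes $P=O(|q|^2)$. Put $\pi_\alpha=\partial U_2/\partial z^\alpha$. The linear part of $\mathcal X\sigma_\alpha$ at $0$ is
$$b_\alpha=\partial\pi_\alpha=-(B^Th_0w)_\alpha .$$
These forms span a space of the stated dimension.

*Step 2: solving for $h_{d+1}$.* The degree-$d$ part of $K$ is $\frac12\partial h_{d+1}(w,w)$ plus terms determined by $h_0,\dots,h_d$ and the $d$-jet of $k$. We claim that for $d\le2$ it can be made zero by the choice of $h_{d+1}$.

Treat $z$ as a parameter and let $\partial^*=\sum x^a\,\partial/\partial w_a$. This is the adjoint of $\partial$ for the inner product in which the monomials $x^Iw^J$ are orthogonal with squared norms $I!J!$. On polynomials of degree $d'\le2$ in $x$ and degree $3$ in $w$,
$$\partial\partial^*=\partial^*\partial+(3-d')$$
is positive definite. So $\partial$ maps onto this space, proving the claim.

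*Step 3: the degree-zero part of $K$.* Choose $h_1$ by Step 2. Adding terms linear in $z$ to $h_1$ does not change $\partial h_1$. At $0$,
$$\sigma_\alpha=\tfrac12(\partial h_1/\partial z^\alpha)(w,w)+2h_0\big(w,S(\eta_\alpha,e(w))\big),$$
so we can arrange $\sigma_\alpha=Q_\alpha$.

*Step 4: the degree-two part of $P$.* The equation is
$$\partial U_3+\sum\pi_\alpha(k_1w)^\alpha=f(q,w),$$
where $f$ is known, quadratic in $q$ and linear in $w$. We first find a cubic $\psi(q)$ and quadratics $Y^\alpha(q)$ with $\partial\psi-\sum b_\alpha Y^\alpha=f$.

If the $b_\alpha$ span $\mathcal P_1$, take $\psi=0$. Otherwise their common kernel is a line $\mathbb Rw^0$. Solve $w^0\cdot\partial_x\psi=f(q,w^0)$ by integration. Then $\partial\psi-f$ vanishes at $w=w^0$, so it is a combination of the $b_\alpha$.

Now put $U_3=\psi-\sum\pi_\alpha Y^\alpha$ and $(k_1w)^\alpha=\partial Y^\alpha$.

*Step 5: the remaining parts of $K$.* Choose $h_2$ and then $h_3$ by Step 2. They affect $P$ only in degrees at least $3$, since $F(0)=0$. ∎

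Choose $\ell\ne0$ so that $\ell$ and the $b_\alpha$ span $\mathcal P_1$. A bar will denote restriction to the hyperplane $\ell=0$. Condition (7) becomes
$$\bar{\mathcal P}_1\oplus\bar{\mathcal P}_3=\sum\bar Q_\alpha\bar{\mathcal P}_1+\sum\mathbb R(\bar b_\alpha+\bar R_\alpha), \tag{9}$$
and the $\bar b_\alpha$ span $\bar{\mathcal P}_1$.

We use the following case of a theorem of Hochster and Laksov [HL]: *the ideal generated by $m$ generic quadratic forms in $s$ variables has dimension $\min\{ms,\binom{s+2}3\}$ in degree three.* Here "generic" refers to a nonempty Zariski open set over $\mathbb C$, and such a set contains real points. We may therefore choose real $Q_\alpha$ with
$$\dim\sum\bar Q_\alpha\bar{\mathcal P}_1=\min\Big\{m(r-1),\binom{r+1}3\Big\}. \tag{10}$$
For $r=1$ this is trivial.

### Proof of Theorem 1

Necessity of (L) was shown in §2. If $6m\ge r(r+1)$, then (10) gives $\sum\bar Q_\alpha\bar{\mathcal P}_1=\bar{\mathcal P}_3$. So (9) holds whatever the $R_\alpha$ are. Apply Lemma 4, Proposition 2 and Lemma 1. ∎

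### Proof of the Corollary

Assume statement 1. Then $B\ne0$, so Theorem 1 applies. Add the admissible damping $-\sum\nu^\alpha(\dot q)\nu^\alpha$ to the right side of (2). With coefficients evaluated at $0$, the linearization is
$$\hat g\ddot q+\nu^T\nu\,\dot q+U''q=0,\qquad \hat g>0,\quad U''>0 .$$
A nonzero mode $e^{st}a$ satisfies $s^2a^*\hat ga+s|\nu a|^2+a^*U''a=0$. So $\operatorname{Re}s<0$ unless $\nu a=0$. In that case $(s^2\hat g+U'')a=0$, and $y=a^T\hat gq$ satisfies $\ddot y=s^2y$ under every input. This contradicts controllability, so statement 2 holds.

Statement 2 clearly implies statement 3.

If statement 1 fails, there is a complex $a\ne0$ with $a^TA=\mu a^T$ and $a^TB=0$. Every closed-loop linearization then has the eigenvalues $\pm\sqrt\mu$, so statement 3 fails. ∎

**Example.** Take a double inverted pendulum on a driven cart, with point masses $m_1,m_2$, lengths $l_1,l_2$ and gravitational acceleration $g_0$. In the absolute angles $\vartheta$, the linearized unactuated equations are $J\ddot\vartheta+c\ddot z=g_0\operatorname{diag}(c)\vartheta$. Here $c=((m_1+m_2)l_1,\;m_2l_2)^T$, and $J>0$ has first row $l_1c^T$.

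An uncontrollable mode would give $a\neq0$ with $c^Ta=0$ and $g_0\operatorname{diag}(c)a=\mu Ja$. The first row forces $a_1=0$, and then $a=0$. So the full nonlinear system is shapable for all masses and lengths.

### Proof of Theorem 2

The hypothesis $m\ge m_*(r)$ is equivalent to
$$rm\ge\binom{r+1}3+r-1. \tag{11}$$
It implies $m\ge r-1$, because $r^2+r+6\ge6r$ for all integers $r$.

Fix a chart and the frame $X_a$. Let $\mathcal G$ be the set of $3$-jets of $(g,V)$ that have controllable linearization and admit, in some linear coordinates $(x,z)$ as in §2, a positive regular polynomial $\varphi$ of degree at most $3$ with $\mathcal F(\varphi)=O(|q|^3)$. These conditions involve only the $3$-jet of $(g,V)$. By the Tarski–Seidenberg theorem, $\mathcal G$ is semialgebraic.

By Proposition 2, analytic systems with jet in $\mathcal G$ are shapable. A dense semialgebraic set contains an open set of full measure, so it suffices to prove that $\mathcal G$ is dense.

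*Perturbing $V$.* For this step take the $X_a$ orthonormal at $q_0$, and take $dz|_D=0$ there. Adding a quadratic form to $V$ then changes $B$ arbitrarily and changes $A$ by an arbitrary symmetric matrix. The conditions that $(A,B)$ be controllable and that $\operatorname{rank}B\ge r-1$ are Zariski open. They hold if $A$ has distinct eigenvalues and $B$ is generic. So an arbitrarily small perturbation of $V$ achieves them.

Now take $\varphi$ from Lemma 4, with the $Q_\alpha$ satisfying (10). The kernel of $Y\mapsto\sum Y^\alpha\bar b_\alpha$ has dimension $m-r+1$. By (10) and (11), this is at least the codimension of $\sum\bar Q_\alpha\bar{\mathcal P}_1$ in $\bar{\mathcal P}_3$. Choose cubics $R^*_\alpha$ such that $Y\mapsto\sum Y^\alpha\bar R^*_\alpha$ maps this kernel onto a complement. Then (9) holds with $R^*$ in place of $R$.

It follows that (9) holds with $R+s(R^*-R)$ in place of $R$, for all but finitely many $s$. It remains to realize every small change of $R$ by a small change of the metric.

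*Perturbing $g$.* Replace $g$ by $g+\gamma$, where
$$\gamma(v,v)=2\sum_{b,\alpha}p_{b\alpha}(x,x)\,dx^b(v)\,dz^\alpha(v)$$
and the $p_{b\alpha}$ are symmetric bilinear forms. The function $F$ is unchanged, and the frame $(\xi,\eta)$ changes by $O(|q|^2)$. Let $\Gamma=(g(X_a,X_b))$ at $0$. By (3), the expression $h(w,S(v,v))$ changes by
$$2\sum_{b,\alpha} p_{b\alpha}(x,\Gamma h_0w)\,dx^b(v)\,dz^\alpha(v)+O(|q|^2).$$

Since $dz(e(w))=kw=O(|q|)$, the function $K$ changes by $O(|q|^2)$. Since $dU=O(|q|)$, the function $P$ changes by $O(|q|^3)$. Choosing $h_3$ again as in Step 2 restores $\mathcal F=O(|q|^3)$.

The total change of $\sigma_\alpha$ is $2\sum_bp_{b\alpha}(x,\Gamma h_0w)w_b+O(|q|^2)$. Thus $Q_\alpha$ and $b_\alpha$ are unchanged, while $R_\alpha$ changes by
$$2\sum_bp_{b\alpha}(w,\Gamma h_0w)\,w_b .$$
The matrix $\Gamma h_0$ is diagonalizable with eigenvalues $\mu_i>0$. In an eigenbasis, the map $p\mapsto p(w,\Gamma h_0w)$ multiplies the coefficient $p_{ij}$ by $(\mu_i+\mu_j)/2$. So it maps onto $\mathcal P_2$. The change in $(R_1,\dots,R_m)$ is therefore a surjective linear function of $\gamma$. This proves density. ∎

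## 5. Proof of Theorem 3

### Two facts about jets

Let $j_N=\binom{N+n}n$ be the dimension of the space of scalar $N$-jets. Note that $j_{N+1}/j_N\to1$.

**Lemma 5.** *Let $\Phi(d,\phi)$ be a smooth map on an open subset of $\mathbb R^a\times\mathbb R^b$, and let $\Sigma\subset\Phi^{-1}(0)$ be semialgebraic. Suppose that $\operatorname{rank}D\Phi>\operatorname{rank}D_\phi\Phi$ at every point of $\Sigma$. Then the closure of the projection of $\Sigma$ to $\mathbb R^a$ has measure zero.*

*Proof.* Partition $\Sigma$ into finitely many smooth manifolds. Suppose the projection from one of them were a submersion at some point. Then every $\delta d$ would admit a $\delta\phi$ with $D\Phi(\delta d,\delta\phi)=0$, and the two ranks would be equal. So the projection has measure zero by Sard's theorem. Since it is semialgebraic, so does its closure. ∎

In each application, $d$ and $\phi$ are the $(N+1)$-jets of the data and of the unknowns at one point, and $\Phi$ is the $N$-jet of the equations there.

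**Lemma 6.** *Consider a linear operator $(\kappa,\psi)\mapsto\mathcal Q\kappa+\sum a_j\partial_j\psi+a_0\psi$. Suppose that, at the base point and for some covector $\zeta\ne0$, its symbol $(\kappa,\psi)\mapsto\mathcal Q\kappa+\sum\zeta_ja_j\psi$ has rank $s$. Then the induced map from $(N+1)$-jets to $N$-jets has rank at least $sj_N$.*

*Proof.* Project the target to $\mathbb R^s$ so that the symbol is onto. Take coordinates $(t,y)$ with $dt=\zeta$. Suppose the symbol sends $(\kappa_0,\psi_0)$ to $f_0$. Then the operator sends
$$\big(t^iy^I\kappa_0,\ t^{i+1}y^I\psi_0/(i+1)\big)$$
to $t^iy^If_0$ plus terms that have either higher total degree, or the same total degree and a higher power of $t$. By triangularity, the projected operator maps onto all $N$-jets. ∎

### Linear algebra at an inverted equilibrium

For every positive solution, the following holds at $q_0$ and hence nearby:
$$e(w)\text{ and }X(w)\text{ are linearly independent for every real }w\ne0. \tag{12}$$
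Indeed, both vectors are nonzero. If $e(w)=cX(w)$, then $c>0$, because $g(X(w),e(w))=h(w,w)$. Now (4) gives the contradiction
$$0<\operatorname{Hess}U(e(w),e(w))=cH(X(w),X(w))<0.$$

For a covector $\zeta$, define linear forms $\ell_\zeta(w)=\zeta(e(w))$ and $\ell'_\zeta(w)=\zeta(X(w))$. Put $J_\zeta=\ell_\zeta\mathcal P_2+\ell'_\zeta\mathcal P_2$. If the two forms are independent, then $\dim J_\zeta=r^2$.

**Lemma 7.** *At a point where $h>0$ and (12) holds, the following are true.*

(i) *No nonzero subspace $W\subset\mathbb R^r$ satisfies $e(W)=X(W)$. In particular, $E\ne D$.*

(ii) *The quadratic forms $\omega(e(w),X(w))$, where $\omega$ is a two-form, span $\mathcal P_2$.*

(iii) *There are covectors $\zeta_1,\dots,\zeta_{\lfloor r/2\rfloor}$ such that all the forms $\ell_{\zeta_i},\ell'_{\zeta_i}$ together are linearly independent.*

(iv) *Let $(r,m)$ be as in Theorem 3(b), and let $I=\sum_{\alpha=1}^mQ_\alpha\mathcal P_1$ for any $Q_\alpha\in\mathcal P_2$. Then there is a $\zeta$ with $\ell_\zeta,\ell'_\zeta$ independent and $\dim(I\cap J_\zeta)<\binom r2$.*

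*Proof.* (i) We have $\theta e(w)=w$ and $\theta X(w)=\Gamma hw$, where $\Gamma$ is the Gram matrix of the $X_a$. So such a $W$ is invariant under $\Gamma h$, and it contains a real eigenvector $w$, with eigenvalue $\mu$. Write $X(w)=e(w')$. Applying $\theta$ gives $w'=\mu w$, contrary to (12).

(ii) Regard $e$ and $X$ as $n\times r$ matrices of rank $r$. If a symmetric matrix $\tau$ annihilates all these forms, then $e\tau X^T$ is symmetric. Comparing its image with that of its transpose gives $e(\operatorname{im}\tau)=X(\operatorname{im}\tau)$. By (i), $\tau=0$.

For (iii) and (iv) we use the following observation. *Let $a,b$ be linear maps on a space of dimension at least two, with $a$ injective. If $\zeta a$ and $\zeta b$ are dependent for every $\zeta$, then $b$ is a multiple of $a$.* Indeed, for independent $w,w'$ we have $a(w)b(w')=a(w')b(w)$ in the symmetric algebra of the target. Unique factorization gives $b(w)=ca(w)$ and $b(w')=ca(w')$, with the same $c$.

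(iii) Choose the $\zeta_i$ successively. At each stage apply the observation and (12) to the restrictions of $X$ and $e$ to the common kernel of the forms already chosen.

(iv) Suppose first that $6m<(r-1)\lfloor r/2\rfloor$. Complete the forms in (iii) to a system of variables, and fix a monomial order. The space $I$ has $\dim I\le rm$ leading monomials.

If $\dim(I\cap J_{\zeta_i})\ge\binom r2$, then at least $\binom r2$ of these monomials are divisible by $\ell_{\zeta_i}$ or $\ell'_{\zeta_i}$. A cubic monomial is counted for at most three values of $i$. If the inequality held for all $i$, we would get $3rm\ge\lfloor r/2\rfloor\binom r2$, contrary to the hypothesis.

Now let $m=1$ and $r\ge3$. If $Q_1=0$, use (iii). Otherwise, by (i), we can choose $w$ with $Q_1(w)\ne0$ and $e(w)\notin D$. Let $\Pi$ be the plane spanned by $e(w)$ and $X(w)$. The maps $X$ and $e$ induce maps $\mathbb R^r/\mathbb Rw\to T_qM/\Pi$, and the first is injective. The second is not a multiple of the first: otherwise some $e-cX$ would map $\mathbb R^r$ into $\Pi$ and have a nonzero kernel, contrary to (12).

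By the observation, some $\zeta$ annihilating $\Pi$ has $\ell_\zeta,\ell'_\zeta$ independent. Both forms vanish at $w$, so $Q_1$ is not in the prime ideal they generate. Hence $I\cap J_\zeta$ is spanned by $Q_1\ell_\zeta$ and $Q_1\ell'_\zeta$, and has dimension $2<\binom r2$. ∎

### Proof of (a)

The datum is $C$, the unknowns are $(h,U,k)$, and $\Phi$ is the $N$-jet of $\mathcal F$ at $q_0$, with $N\ge1$. Let $\Sigma$ be the set of positive jets with $\Phi=0$. Identity (4), and hence (12), holds on $\Sigma$. Counting unknowns gives
$$\operatorname{rank}D_\phi\Phi\le\Big(\binom{r+1}2+1+rm\Big)j_{N+1}.$$

For a one-form $\beta$ and a two-form $\omega$, the variation $\delta C(v,v,Z)=\beta(v)\omega(v,Z)$ is gyroscopic. It leaves $P$ fixed and changes $K$ by $\beta(e(w))\,\omega(e(w),X(w))$. By Lemma 7(ii), these variations produce every $N$-jet of $K$.

Varying the first row of $k$ changes $P$ by $\eta_1U$ times an arbitrary $\mathcal P_1$-valued function. Since $\eta_1U$ vanishes to exactly first order, these changes have rank $rj_{N-1}$. Therefore
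$$\operatorname{rank}D\Phi\ge\Big(\binom{r+2}3+r\Big)j_{N-1}.$$

The failure of (11) says exactly that $\binom{r+2}3+r>\binom{r+1}2+1+rm$. So Lemma 5 applies for large $N$. ∎

### Proof of (b)

Keep $z$ fixed; $(\theta,dz)$ remains a coframe for metrics close to $g$. We use only the equation $K=0$, with the metric as datum and $(h,k)$ as unknowns. The variation of $K$ with respect to $k$ is the algebraic map
$$\mathcal Q:\kappa\mapsto\sum Q_\alpha\kappa^\alpha,$$
where $Q_\alpha$ is the quadratic part of $\sigma_\alpha$.

Fix a point $q_1$ near $q_0$ and an integer $\rho\le rm$. Let $\Phi$ be the $N$-jet of $K$ at $q_1$. Let $\Sigma$ be the semialgebraic set of jets such that:

- $\Phi=0$;
- $h>0$ and (12) hold at $q_1$;
- $\mathcal Q(q_1)$ has rank $\rho$, and all minors of $\mathcal Q$ of size $\rho+1$ have zero $N$-jet.

On $\Sigma$, row and column operations over the ring of $N$-jets reduce $\mathcal Q$ to $\operatorname{diag}(\mathrm{Id}_\rho,0)$. Hence
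$$\operatorname{rank}D_\phi\Phi\le\rho j_N+\binom{r+1}2j_{N+1}.$$

By (3), the symbol of the full linearization, in the sense of Lemma 6, is
$$(\kappa,\delta h,\gamma)\mapsto\sum Q_\alpha\kappa^\alpha+\tfrac12\ell_\zeta\,\delta h(w,w)+\tfrac12\ell'_\zeta\,\gamma(e(w),e(w)).$$
Its image is $I+J_\zeta$, where $I=\operatorname{im}\mathcal Q(q_1)$. For $\zeta$ as in Lemma 7(iv), this image has dimension greater than $\rho+r^2-\binom r2=\rho+\binom{r+1}2$. Thus
$$\operatorname{rank}D\Phi\ge\Big(\rho+\binom{r+1}2+1\Big)j_N .$$
So Lemma 5 applies for all large $N$, independently of $q_1$ and $\rho$.

The map from polynomial tensors $\gamma$ of degree at most $N+1$ to the $(N+1)$-jets of $g+\gamma$ at $q_1$ is an affine bijection. So the projection of $\Sigma$ corresponds to a null set of $\gamma$. Discard these null sets for all $\rho$ and for all $q_1$ in a countable dense set.

Suppose that the system with metric $g+\gamma$ is shapable. Then (12) holds near $q_0$, and $\mathcal Q$ has constant rank on a nonempty open subset of that neighbourhood. This subset contains one of the points $q_1$, and the jet of the solution there lies in one of the sets $\Sigma$. So $\gamma$ was discarded. ∎

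### Proof of (c)

Define $\lambda$ by $g=\hat g(\lambda\cdot,\cdot)$, so that $\lambda X(w)=e(w)$. By [AKW, Proposition 1], strict matching implies
$$g(\nabla_Z\lambda X,X)=g(\lambda X,\nabla_ZX)$$
for all vectors $Z$ and all sections $X$ of $D$. Since $g(X(w),e(w))=h(w,w)$, this reads
$$(Zh)(w,w)+2\sum_a(hw)_a\,g(\nabla_ZX_a,e(w))=0\qquad\text{for all }Z. \tag{13}$$

Let $\Phi$ be the $N$-jet of (13) at $q_0$, with the metric as datum and $(h,k)$ as unknowns. Define $\Sigma$ by $\Phi=0$, $h>0$ and (12). Then
$$\operatorname{rank}D_\phi\Phi\le\Big(\binom{r+1}2+rm\Big)j_{N+1}.$$

By Lemma 7(iii), choose $\zeta$ with $\ell_\zeta,\ell'_\zeta$ independent. By the Koszul formula, the symbol of (13) in $(\delta h,\gamma)$ is
$$\zeta(Z)\big[\delta h(w,w)+\gamma(X(w),e(w))\big]+\ell'_\zeta\,\gamma(Z,e(w))-\ell_\zeta\,\gamma(Z,X(w)).$$
The variation $\delta h$ contributes rank $\binom{r+1}2$, and it does not appear when $Z\in\ker\zeta$.

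Suppose the symbol vanishes for all $Z\in\ker\zeta$. Since $\ell_\zeta$ and $\ell'_\zeta$ are independent, each such $\gamma(Z,\cdot)$ agrees on $D+E$ with a multiple of $\zeta$. So $\gamma$ vanishes on $\ker\zeta\times\big((D+E)\cap\ker\zeta\big)$. The second factor has dimension at least $r$, by Lemma 7(i). This imposes at least
$$r(n-1)-\binom r2=rm+\binom r2$$
independent conditions on $\gamma$.

Since $r\ge2$, the symbol has rank at least $\binom{r+1}2+rm+1$. For large $N$, Lemmas 6 and 5 show that the $(N+1)$-jets at $q_0$ of strictly shapable metrics near $g$ lie in a null set. ∎
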